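\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\wb}{\overline{w_0}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\SpM}{\operatorname{SpM}}
\newcommand{\ord}{\operatorname{ord}}

\title[The difference Cherednik-Matsuo correspondence]
{Sharp conditions for the difference Cherednik-Matsuo correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The difference Cherednik-Matsuo map sends solutions of quantum affine
Knizhnik-Zamolodchikov equations to eigenfunctions of the
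Cherednik-Macdonald operators. Stokman proved it to be injective on
parabolically induced modules, and bijective on principal series modules,
under regularity assumptions on the induction datum. We replace these
assumptions by a necessary and sufficient condition, valid for all reduced
root systems, parabolic subalgebras and parameter values, and we describe
the image by scalar $q$-difference equations. For principal series modules
the condition is the exact analogue of Matsuo's. For classical root systems
we list the exceptional induction data for every parabolic subalgebra.
For $|q|\neq1$ we deduce that the meromorphic eigenspaces have dimension
equal to the order of the Weyl group, at every spectral point.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Matsuo \cite{Mat} and Cherednik \cite{CInt} showed that the trigonometric
Knizhnik-Zamolodchikov (KZ) equations with values in a principal series
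module are equivalent to the Heckman-Opdam system, provided that the
spectral parameter avoids one hyperplane for each positive root; see also
Opdam \cite[\S 3]{O}. The difference analogue of their map goes back to
Cherednik \cite{CKZ,CInd} and Kato \cite{KR}. It is a map $\xi$ from
solutions of quantum affine KZ equations to common eigenfunctions of the
Cherednik-Macdonald $q$-difference operators.

Stokman \cite{S} extended $\xi$ to the modules $M^I(\gamma)$ induced from
characters of standard parabolic subalgebras of the affine Hecke algebra,
and to arbitrary classes $L$ of functions. His main result
\cite[Thm.~5.16]{S} states that $\xi$ is injective if
\begin{equation}\label{old}
k_{\alpha^\vee}^{\pm2}\neq\gamma^{\alpha^\vee}\neq1
\end{equation}
for all positive roots $\alpha$ outside the parabolic subsystem, and that
for principal series modules it is bijective if \eqref{old} holds for all
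roots, positive and negative. In \cite[Rem.~5.18]{S} he expects that the
latter hypothesis can be relaxed to match the differential case, and points
out that the dimension of the space of eigenfunctions is not known. To our
knowledge these have remained the best available conditions. The later
papers \cite{Sc,Scon} use the correspondence for generic $\gamma$.

In this paper we determine exactly when $\xi$ is injective. The result is
Theorem \ref{main}. To $\gamma$ we attach an integer $d(\gamma)$, obtained
by counting roots, and a finite set of vectors with one marked element.
Then $\xi$ is injective for all $L$ if and only if some polynomial of degree
at most $d(\gamma)$ vanishes on the unmarked vectors and not on the marked
one. In that case $\xi$ is a bijection onto the solution space of a system
of scalar $q$-difference equations. No restriction is placed on $k$ or $q$.
The hypothesis $\gamma^{\alpha^\vee}\neq1$ in \eqref{old} turns out to be
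superfluous in all cases, and for principal series modules
\[
\xi\textup{ is bijective for all }L\quad\Longleftrightarrow\quad
\gamma^{\alpha^\vee}\neq k_{\alpha^\vee}^{\pm2}\textup{ for all positive
roots }\alpha.
\]
This confirms the expectation of \cite{S}. The question about the
dimension is answered in Corollary \ref{rank}.

For general parabolic subalgebras the remaining half of \eqref{old} is not
necessary either. Theorem \ref{classical} lists the exceptional $\gamma$
for all parabolic subalgebras in types A, B, C and D, roots of unity
included. In types A and C they form a hypersurface. In type $\textup{D}_4$
there are isolated exceptional points, so in general no criterion can
consist of the nonvanishing of a single function. For exceptional root
systems our criterion is a finite problem of linear algebra; we have turned
it into a list only for the principal series.

On the level of affine Hecke algebras, the question is when the dual of
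$M^I(\gamma)$ is generated by its (anti)spherical vector. For the principal
series this is Kato's cyclicity criterion \cite{Kat}, of which Corollary
\ref{suff}{\bf (ii)} is a version. For the parameters coming from $p$-adic
groups it is a question about socles of induced representations. In that
setting the sufficiency of our condition in type A is essentially a case
of a theorem of Jacquet and Shalika \cite{JS}, and maximal parabolic
subgroups have been studied case by case, see for instance \cite{J,HS}. The
generalized injectivity conjecture, proved by Solleveld \cite{So}, places
the generic constituent of a standard module in its socle; our question
corresponds to asking whether it is the whole socle. The passage from
modules to difference equations rests on the constructions of \cite{S},
which in turn build on \cite{CInt,O,CM}.\\
\noindent
{\bf Conventions}\\
We work in the setting of \cite{S} and refer to the numbering of its arXiv
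version. One sign is fixed throughout in $\epsilon_\pm^k$, $w_\pm$ and
$\pm k^{\pm1}$. The upper sign gives the symmetric theory and the lower
sign the antisymmetric theory.

\section{(Anti)spherical functionals on induced modules}
In this section we decide when the (anti)spherical functional of an induced
module vanishes on a nonzero submodule.

\subsection{The modules}
Let $R_0$ be a reduced irreducible crystallographic root system in a
Euclidean space $V_0$, with positive roots $R_0^+$, simple roots
$\alpha_1,\ldots,\alpha_n$, Weyl group $W_0$, longest element $w_0$ and
coweight lattice $P^\vee$. Put
$T=\textup{Hom}_{\mathbb{Z}}(P^\vee,\C^\times)$. We use two theorems of
Steinberg \cite{St1,St2}. The stabilizer $W_{0,\gamma}$ of $\gamma\in T$ is
the Weyl group of the root system $\{\alpha\in R_0\mid
\gamma^{\alpha^\vee}=1\}$, and $\C[T]$ is free of rank $\#W_0$ over
$\C[T]^{W_0}$.

Let $H(k)$ be the extended affine Hecke algebra for a multiplicity function
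$k$ with values in $\C^\times$, with quadratic relations
$(T_i-k_i)(T_i+k_i^{-1})=0$. As a vector space it is the tensor product, in
either order, of the finite Hecke algebra $H_0(k)$ and the commutative
algebra $\{f(Y)\mid f\in\C[T]\}$. The $f(Y)$ with $f\in\C[T]^{W_0}$ are
central. Set
\[
\kappa_\alpha:=\pm k_{\alpha^\vee}^{\pm1},\qquad
p_\alpha:=\kappa_\alpha^2=k_{\alpha^\vee}^{\pm2},
\]
and let $\epsilon_\pm^k$ be the character $T_i\mapsto\kappa_{\alpha_i}$
of $H_0(k)$.

Fix $I\subseteq\{1,\ldots,n\}$. Let $\Sigma_I$ be the set of positive roots
outside the span of the $\alpha_i$ ($i\in I$). Let $W_0^I$ be the set of
$w\in W_0$ with $w\alpha_i\in R_0^+$ for all $i\in I$, and $\wb$ its longest
element. Then $R_0^+\cap\wb^{\,-1}R_0^-=\Sigma_I$. Put
\[
T_I:=\{\gamma\in T\mid\gamma^{\alpha_i^\vee}=p_{\alpha_i}\quad
\forall\,i\in I\}.
\]
For $\gamma\in T_I$ let $M^I(\gamma)$ be the $H(k)$-module induced from the
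character $f(Y)\mapsto f(\gamma)$, $T_i\mapsto\kappa_{\alpha_i}$ ($i\in I$).
This is the module $M^{k,\pm,I}(\gamma)$ of \cite{S}. It has the basis
$v_w=T_w\otimes1$ ($w\in W_0^I$), and the matrices of the $f(Y)$ in this basis
are regular in $(k,\gamma)$. For $1\leq i\leq n$,
\begin{equation}\label{act}
T_iv_w=\begin{cases}
v_{s_iw}+(k_i-k_i^{-1})v_w&\hbox{ if } l(s_iw)<l(w),\\
v_{s_iw}&\hbox{ if } l(s_iw)>l(w)\hbox{ and }s_iw\in W_0^I,\\
\kappa_{\alpha_i}v_w&\hbox{ if } s_iw\notin W_0^I.
\end{cases}
\end{equation}

\subsection{The radical}
A linear functional $\ell$ on an $H(k)$-module $M$ is called
(anti)spherical if $\ell(hm)=\epsilon_\pm^k(h)\ell(m)$ for $h\in H_0(k)$.
Its \emph{radical}
\[
K:=\{m\in M\mid\ell(f(Y)m)=0\quad\forall\,f\in\C[T]\}
\]
is the largest submodule contained in $\ker\ell$. For finite dimensional
$M$ we have $K=0$ if and only if every functional on $M$ is of the form
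$\ell\circ f(Y)$.

On $M^I(\gamma)$ we always take the (anti)spherical functional
$\ell(v_w):=\epsilon_\pm^k(T_w)$, and we write $K^I(\gamma)$ for its radical.
It is nonzero if and only if the matrix
$(\ell(Y^\lambda v_w))_{\lambda\in P^\vee,w\in W_0^I}$ has rank less than
$\#W_0^I$. Hence
\begin{equation}\label{closed}
\{(k,\gamma)\mid\gamma\in T_I,\ K^I(\gamma)\neq0\}\quad\hbox{is closed.}
\end{equation}

Let $\ell^{\,top}$ be the functional on $M^I(\gamma)$ that takes the
coefficient of $v_{\wb}$. The next lemma is a form of Frobenius reciprocity.
\begin{lem}\label{top}
No nonzero submodule of $M^I(\gamma)$ is contained in $\ker\ell^{\,top}$.
\end{lem}
\begin{proof}
Choose $w$ of maximal length such that $v_w$ occurs in some element $m$ of
the submodule. If $w\neq\wb$ then the second case of \eqref{act} applies for
some $i$, by \cite[Lemma 2.2]{S}. Then $v_{s_iw}$ occurs in $T_im$, which
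contradicts the choice of $w$.
\end{proof}

\begin{lem}\label{eigen}
Let $\gamma\in T_I$ with $\gamma^{\alpha^\vee}\neq1$ for all
$\alpha\in\Sigma_I$. Then $M^I(\gamma)$ has a basis $\{u_w\}_{w\in W_0^I}$
such that $f(Y)u_w=f(w\gamma)u_w$, $\ell^{\,top}(u_w)=\delta_{w,\wb}$ and
\[
\ell(u_w)=c_w(\gamma):=\prod_{\alpha\in R_0^+\cap w^{-1}R_0^-}
\frac{\kappa_\alpha-\kappa_\alpha^{-1}\gamma^{\alpha^\vee}}
{1-\gamma^{\alpha^\vee}}.
\]
\end{lem}
\begin{proof}
Let $b_w$ be obtained from $v_e$ by applying the intertwiners
$I_i=T_i(1-Y^{\alpha_i^\vee})+(k_i-k_i^{-1})Y^{\alpha_i^\vee}$ along a reduced
expression of $w$. By \cite[Thm.~2.8, Lemma 2.11]{S} it has weight
$w\gamma$, and
\[
u_w:=b_w\prod_{\alpha\in R_0^+\cap w^{-1}R_0^-}(1-\gamma^{\alpha^\vee})^{-1}
\in v_w+\textup{span}\{v_{w'}\mid w'<w\}.
\]
If $m$ has weight $\mu$ then $\ell(I_im)=(\kappa_{\alpha_i}-
\kappa_{\alpha_i}^{-1}\mu^{\alpha_i^\vee})\ell(m)$. This gives $\ell(u_w)$.
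\end{proof}

\subsection{The separation condition}
Fix $\varrho\in V_0$ with $\langle\varrho,\alpha_i\rangle=0$ for $i\in I$
and $\langle\varrho,\alpha_i\rangle>0$ for $i\notin I$. The vectors
$w\varrho$ ($w\in W_0^I$) are distinct. For $\gamma\in T_I$ put
\begin{equation*}
\begin{split}
d(\gamma)&:=\#\{\alpha\in\Sigma_I\mid\gamma^{\alpha^\vee}=1\}-
\#\{\alpha\in\Sigma_I\mid\gamma^{\alpha^\vee}=p_\alpha\},\\
X(\gamma)&:=\{w\in W_0^I\mid w\neq\wb,\ w\gamma=\wb\gamma\}.
\end{split}
\end{equation*}
\begin{defi}\label{sepdef}
We call $\gamma\in T_I$ separated if there is a polynomial $P$ on $V_0$ of
degree at most $d(\gamma)$ such that
\[
P(\wb\varrho)\neq0,\qquad P(w\varrho)=0\quad\forall\,w\in X(\gamma).
\]
\end{defi}
In particular $\gamma$ is not separated if $d(\gamma)<0$, or if
$d(\gamma)=0$ and $X(\gamma)\neq\emptyset$. The next theorem shows that the
notion does not depend on $\varrho$.

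Let $\cO$ be the ring of convergent power series in $z$, and $\ord$ the
order of vanishing at $z=0$. For $x\in V_0\otimes\C$ let $\exp(x)\in T$ be the
point $\lambda\mapsto e^{\langle\lambda,x\rangle}$. We deform $\gamma$ along
the curve
\[
\gamma_z:=\gamma\exp(z\varrho)\in T_I.
\]
Since $\langle\varrho,\alpha\rangle\neq0$ for $\alpha\in\Sigma_I$, Lemma
\ref{eigen} applies to $\gamma_z$ for small $z\neq0$, and
\begin{equation}\label{ordc}
\ord c_{\wb}(\gamma_z)=-d(\gamma).
\end{equation}

\begin{thm}\label{sep}
For $\gamma\in T_I$ the following are equivalent.
\begin{enumerate}
\item[{\bf (i)}] $K^I(\gamma)=0$.
\item[{\bf (ii)}] $\gamma$ is separated.
\item[{\bf (iii)}] There is a function $F$, holomorphic near
$(0,\wb\gamma)\in\C\times T$, with $F(z,w\gamma_z)\equiv0$ for
$w\in X(\gamma)$ and $\ord F(z,\wb\gamma_z)\leq d(\gamma)$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $\mu=\wb\gamma$ and $\cO[T]=\cO\otimes_\C\C[T]$. For $F\in\cO[T]$
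consider the functional $\ell_F=\ell\circ F(z,Y)$ on $M^I(\gamma_z)$. Its
values on the $v_w$ form a vector in $\cO^{W_0^I}$. For small $z\neq0$,
\begin{equation}\label{lF}
\ell_F(u_w)=c_w(\gamma_z)F(z,w\gamma_z),\qquad c_w(\gamma_z)\neq0.
\end{equation}

{\bf (i)}$\Rightarrow${\bf (iii)}. The $\cO$-linear map
$\cO[T]\rightarrow\cO^{W_0^I}$, $F\mapsto\ell_F$, is surjective modulo $z$.
By Nakayama's lemma it is surjective. Take $F$ with $\ell_F=\ell^{\,top}$
and use \eqref{lF} and \eqref{ordc}.

{\bf (iii)}$\Rightarrow${\bf (i)}. We first make $F$ global. Let
$\textup{ev}:\cO[T]\rightarrow\cO^{W_0^I}$ be evaluation on the curves
$w\gamma_z$. These curves are distinct. Taking products of functions
$t^\lambda-(w\gamma_z)^\lambda$, we see that the image of $\textup{ev}$ contains
$z^N\cO^{W_0^I}$ for some $N$. In the same way we find $E\in\cO[T]$ with
$E(0,\mu)\neq0$ which vanishes on the curves with $w\gamma\neq\mu$. Choose
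$F_1\in\cO[T]$ with the same Taylor expansion as $F$ up to order $N$ at
$(0,\mu)$. Modulo $z^N$, the vector $\textup{ev}(EF_1)$ has the entry
$(EF)(z,\wb\gamma_z)$ at $\wb$ and zero elsewhere. After correcting the error
we may therefore assume that $F\in\cO[T]$, and that $F(z,w\gamma_z)\equiv0$
for all $w\neq\wb$.

Now \eqref{lF} gives $\ell_F=g(z)\ell^{\,top}$, where
$g(z)=c_{\wb}(\gamma_z)F(z,\wb\gamma_z)$ has order at most $0$. But
$g=\ell_F(v_{\wb})\in\cO$, so $g(0)\neq0$. Setting $z=0$ we find that
$\ell^{\,top}$ vanishes on $K^I(\gamma)$. Lemma \ref{top} gives {\bf (i)}.

{\bf (ii)}$\Leftrightarrow${\bf (iii)}. If $w\gamma=\mu$ then
$w\gamma_z=\mu\exp(zw\varrho)$. Given $P$, define $F$ by
$F(z,\mu\exp(x))=z^{d(\gamma)}P(x/z)$. Given $F$, let
$j=\ord F(z,\wb\gamma_z)$, take the homogeneous part of degree $j$ of the
Taylor series of $F(z,\mu\exp(x))$ in $(z,x)$, and set $z=1$ to obtain $P$.
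\end{proof}

\begin{cor}\label{suff}
{\bf (i)} If $\gamma\in T_I$ and $\gamma^{\alpha^\vee}\neq p_\alpha$ for all
$\alpha\in\Sigma_I$, then $\gamma$ is separated.\\
{\bf (ii)} For $I=\emptyset$ the converse holds as well.
\end{cor}
\begin{proof}
Let $G=W_{0,\gamma}$ and let $G'$ be the stabilizer of $\varrho$ in $G$. Both
are reflection groups. If they contain $N$ and $N'$ reflections, then
$N-N'=\#\{\alpha\in\Sigma_I\mid\gamma^{\alpha^\vee}=1\}$. For $w\in X(\gamma)$
we have $\wb^{\,-1}w\varrho\in G\varrho\setminus\{\varrho\}$.

{\bf (i)} The characteristic function of $\varrho$ on $G\varrho$ is the
restriction of a $G'$-invariant polynomial. By Chevalley's theorem the
$G'$-invariants are generated, as a module over the $G$-invariants, in degrees
at most $N-N'=d(\gamma)$. The $G$-invariants are constant on $G\varrho$, so
the polynomial can be taken of degree at most $d(\gamma)$.

{\bf (ii)} Here $X(\gamma)\cup\{w_0\}=w_0G$. If $P$ is as in Definition
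\ref{sepdef}, then the $G$-antiinvariant polynomial
$\sum_{g\in G}\det(g)P(w_0gx)$ is nonzero at $x=\varrho$. Its degree is
therefore at least $N$. So $d(\gamma)\geq N$, which is the assertion.
\end{proof}

\section{Root systems of classical type}
In this section we solve the interpolation problem of Definition
\ref{sepdef} for the classical root systems.

\subsection{Segments}
The type always refers to $R_0^\vee$, which is $\textup{A}_{m-1}$,
$\textup{B}_m$, $\textup{C}_m$ or $\textup{D}_m$. As usual
$\alpha_i^\vee=e_i-e_{i+1}$ for $i<m$, and $\alpha_m^\vee$ is $e_m$, $2e_m$,
$e_{m-1}+e_m$ in types B, C, D respectively. The $e_u$ lie in $P^\vee$ (in
type A their sum is zero). Put $y_u(t):=t^{e_u}$ and $p:=p_{\alpha_1}$.

A \emph{segment} is a sequence $\Delta=(x_1,\ldots,x_\lambda)$ with
$x_{u+1}=p^{-1}x_u$. Its dual is the segment
$\Delta^*=(x_\lambda^{-1},\ldots,x_1^{-1})$. For a second segment
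$\Delta'=(x'_1,\ldots,x'_{\lambda'})$ put $h=\min(\lambda,\lambda')$ and
\[
\nu(\Delta,\Delta'):=\prod_{u=\lambda-h+1}^{\lambda}(x_u-px_1'),\qquad
\delta(\Delta,\Delta'):=\prod_{u=\lambda-h+1}^{\lambda}(x_u-x_1').
\]
Both are $1$ if $h=0$. We write $\Delta\succ\Delta'$ if
$\nu(\Delta,\Delta')=0$, that is, if $x_1/x_1'=p^u$ for some $u$ with
$\lambda-h<u\leq\lambda$. When $p$ is not a root of unity, this is
Zelevinsky's \cite{Z} relation that $\Delta'$ precedes $\Delta$.

Let $\gamma\in T_I$. If in type D exactly one of $m-1$ and $m$ lies in $I$,
we use the diagram automorphism to assume that it is $m-1$. Cut the sequence
$(y_1(\gamma),\ldots,y_m(\gamma))$ after each place $i<m$ with $i\notin I$.
The pieces are segments. If $m\in I$ we call the last piece $\Theta$, and
otherwise we let $\Theta$ be empty. The other pieces are, from left to right,
\[
\Delta_i=(x_{i,1},\ldots,x_{i,\lambda_i}),\qquad 1\leq i\leq s.
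\]
Write $\Theta=(\theta p^{r-1},\ldots,\theta p,\theta)$. If $r>0$ then
$\theta=p_{\alpha_m}$ in type B, $\theta^2=p_{\alpha_m}$ in type C and
$\theta^2=1$ in type D. If $r=0$ we choose $\theta$ in types B and C to
satisfy the same equation. Define sets $\mathcal{F}$ and $\mathcal{E}$ by
\[
\begin{array}{c|c|c|c|c}
&\textup{B}&\textup{C}&\textup{D},\ r>0&\textup{D},\ r=0\\ \hline
\mathcal{F}&\{\theta p^r\}&\{\theta p^r,-\theta\}&\{\theta p^r\}&\emptyset\\
\mathcal{E}&\{-1\}&\emptyset&\{-\theta\}&\{1,-1\}
\end{array}
\]
and let $\phi_1,\phi_2$ be the two numbers listed in the relevant column.
In type A both sets are empty.

\begin{thm}\label{classical}
In type A, $\gamma\in T_I$ is separated if and only if
$\Delta_i\not\succ\Delta_j$ for all $i<j$. In types B, C and D it is
separated if and only if the following three conditions hold.
\begin{enumerate}
\item[{\bf (1)}] $\Delta_i\not\succ\Delta_j$ and
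$\Delta_i\not\succ\Delta_j^*$ for all $i<j$, and
$\Delta_i\not\succ\Theta^*$ for all $i$.
\item[{\bf (2)}] No $\Delta_i$ has an entry in $\mathcal{F}$.
\item[{\bf (3)}] If $\sigma\in\mathcal{E}$ occurs in $\Delta_i$ with $a$
entries before it, and in $\Delta_j$ with $b$ entries after it, then
$a\leq b$. Here $i$ and $j$ are arbitrary, and the two occurrences may
coincide.
\end{enumerate}
\end{thm}

\begin{eg}
In type A with two segments of lengths $\lambda,\lambda'$, the exceptional
values of $x_{1,1}/x_{2,1}$ are the $p^u$ with
$\max(0,\lambda-\lambda')<u\leq\lambda$. Condition \eqref{old} excludes
all $p^u$ with $-\lambda'<u\leq\lambda$.
\end{eg}
\begin{eg}
In type $\textup{D}_4$ let $I=\{1,2\}$, so that
$\Delta_1=(px,x,p^{-1}x)$ and $\Delta_2=(y)$. The exceptional set consists of
the curves $x=p^2y$, $xy=p^2$, $x^2=p^2$ and the points with
$x=y\in\{1,-1\}$. These points are isolated in it if $p^2\neq1$.
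\end{eg}

The proof takes up the rest of the section. We refer to the condition in
type A as {\bf (1)} too.

Type D with $r>0$ reduces to type B. Indeed, after multiplying $\gamma$, if
necessary, by a $W_0$-fixed point at which all $y_u$ are $-1$, we have
$\theta=1$. Types $\textup{B}_m$ and $\textup{D}_m$ share the torus $T$, and
$\gamma$ lies in the set $T_I$ of type $\textup{B}_m$ with
$p_{\alpha_m}=1$. The additional roots contribute zero to $d(\gamma)$. The sign
change $s_m$ of $e_m$ fixes $\gamma$ and $\varrho$. Replacing $w$ by the one
of $w,ws_m$ with an even number of sign changes is a bijection between the
sets $W_0^I$ of types B and D, and it matches the longest elements. So the
two separation conditions agree. From now on $r=0$ in type D.

We also record a consequence of {\bf (3)} for coinciding occurrences.
\begin{lem}\label{one}
If $2v-1\leq\lambda_i$ whenever $x_{i,v}\in\mathcal{E}$, then at most one
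entry of $\Delta_i$ lies in $\mathcal{E}$.
\end{lem}
\begin{proof}
Suppose that $x_{i,u},x_{i,v}\in\mathcal{E}$ with $u<v$ and $v$ maximal. Then
$v<2v-u\leq\lambda_i$ and $x_{i,2v-u}=x_{i,v}^2/x_{i,u}=x_{i,u}\in\mathcal{E}$,
a contradiction.
\end{proof}

\subsection{Words and the $c$-function}
Outside type A we choose $\varrho$ with $\langle e_u,\varrho\rangle>0$ for
all places $u$ belonging to one of the $\Delta_i$. We keep the notations
$\Delta_i$, $x_{i,u}$, $\Theta$ for the segments of $\gamma_z$. Their entries
are now units of $\cO$, and those of $\Theta$ are constants. By the
\emph{value} of an entry we mean its value at $z=0$. We write $\doteq$ for
equality up to a unit of $\cO$.

The \emph{word} of $w\in W_0$ is the sequence
$(y_1(w\gamma_z),\ldots,y_m(w\gamma_z))$, except that in type D with $m$ odd
we invert the last term. We regard its terms as labelled letters. Each entry
of $\gamma_z$ occurs exactly once, possibly inverted, and the word determines
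$w$. Writing out the conditions $w\alpha_i\in R_0^+$ ($i\in I$) for a signed
permutation gives the following description.
\begin{enumerate}
\item[{\bf (W)}] $w\in W_0^I$ if and only if the word of $w$ is a shuffle of
initial parts of the segments $\Delta_j$ and, outside type A, of the
$\Delta_j^*$ and $\Theta$.
\end{enumerate}
The extra inversion in type D does not affect this, because it preserves
$R_0^+$. The word of $\wb$, which we call the \emph{top word}, is the
concatenation $\Gamma_1\cdots\Gamma_s\Theta$. Here $\Gamma_i=\Delta_{s+1-i}$
in type A and $\Gamma_i=\Delta_i^*$ otherwise.

Let $\mathcal{L}_i$ be the list consisting of the $\Gamma_j$ ($j>i$) and,
outside type A, of the $\Delta_j$ ($j\geq i$) and $\Theta$. Put
\[
\mathcal{D}_i:=\prod_{\Gamma\in\mathcal{L}_i}\delta(\Gamma_i,\Gamma),
\qquad\mathcal{D}:=\mathcal{D}_1\cdots\mathcal{D}_s.
\]
Put $\mathcal{N}:=\prod_{i<j}\nu(\Delta_i,\Delta_j)$ in type A, and otherwise
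\[
\mathcal{N}:=\prod_{i<j}\nu(\Delta_i,\Delta_j)\nu(\Delta_i,\Delta_j^*)
\prod_i\Bigl(\nu(\Delta_i,\Theta^*)
\prod_{x\in\Delta_i}(x-\phi_1)(x-\phi_2)\Bigr).
\]
By the choice of $\varrho$, each factor of $\mathcal{N}$ and
$\mathcal{D}$ has order $0$ or $1$.

\begin{lem}\label{cfun}
$d(\gamma)=\ord\mathcal{D}-\ord\mathcal{N}$.
\end{lem}
\begin{proof}
By \eqref{ordc} it suffices to show that
$c_{\wb}(\gamma_z)\doteq\mathcal{N}/\mathcal{D}$. For segments
$\Delta,\Delta'$ as above we have
\begin{equation}\label{dual}
\delta(\Delta,\Delta')\doteq\prod_{v=1}^h(x_\lambda-x_v')\doteq
\delta(\Delta'^*,\Delta^*).
\end{equation}
With $\zeta=x_1/x_1'$, telescoping over $\Delta'$ and cancelling gives
\begin{equation}\label{tele}
\prod_{x\in\Delta,\,x'\in\Delta'}\frac{x-px'}{x-x'}\doteq
\prod_{u=1}^\lambda\frac{\zeta-p^u}{\zeta-p^{u-\lambda'}}=
\frac{\prod_{u=\lambda-h+1}^{\lambda}(\zeta-p^u)}
{\prod_{u=1-\lambda'}^{h-\lambda'}(\zeta-p^u)}\doteq
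\frac{\nu(\Delta,\Delta')}{\delta(\Delta',\Delta)}.
\end{equation}
This settles type A. In the other types apply \eqref{tele} and \eqref{dual}
to the pairs $(\Delta_i,\Delta_j)$ and $(\Delta_i,\Delta_j^*)$ with $i<j$,
and to $(\Delta_i,\Theta^*)$. For each $i$ three groups of coroots remain.
The $e_u+e_v$ with both places in $\Delta_i$ contribute
\[
\prod_{u<v}\frac{x_{i,u}x_{i,v}-p}{x_{i,u}x_{i,v}-1}\doteq
\prod_v\frac{x_{i,v}^2-1}{x_{i,1}x_{i,v}-1}\doteq
\frac{\prod_{x\in\Delta_i}(x^2-1)}{\delta(\Gamma_i,\Delta_i)}.
\]
The differences between $\Delta_i$ and $\Theta$ contribute
$\prod_{x\in\Delta_i}(x-\theta p^r)/(x-\theta)$ in types B and C. The
multiples of the $e_u$ contribute $\prod_{x\in\Delta_i}(x-\theta)/(x-1)$ in
type B and $\prod_{x\in\Delta_i}(x^2-\theta^2)/(x^2-1)$ in type C. Multiplying
these gives the result.
\end{proof}

\subsection{Necessity of the conditions}
The numbers $p$, $\theta$ (in types B and C) and the values of the $x_{i,1}$
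(in type A, of their ratios) can be varied independently, with
$(k,\gamma)$ following continuously. By \eqref{closed} and Theorem
\ref{sep} it suffices to show that $\gamma$ is not separated when one
violation of the conditions is imposed and these parameters are otherwise
generic. In this subsection all relations refer to values.

By the proof of Lemma \ref{cfun}, a factor of $\mathcal{D}$ can vanish at
$z=0$ only through a relation
\begin{equation}\label{poles}
x_{i,1}/x_1'=p^u\quad(u\leq0)\qquad\hbox{or}\qquad
x_{i,1}^2=p^u\quad(0\leq u<\lambda_i).
\end{equation}
Here $x_1'$ is the first entry of $\Delta_j$ or $\Delta_j^*$ with $j>i$, or of
$\Theta^*$. In type A only the relations with $\Delta_j$ occur.

A violation of {\bf (1)} is a relation $x_{i,1}/x_1'=p^u$ with $u>0$. A
violation of {\bf (2)} makes $x_{i,1}/\theta$ or $-x_{i,1}/\theta$ a power of
$p$. A violation of {\bf (3)} by a single occurrence is a relation
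$x_{i,1}=\sigma p^a$ with $2a\geq\lambda_i$. None of these implies a relation
\eqref{poles}. So generically $\ord\mathcal{D}=0<\ord\mathcal{N}$, and
$d(\gamma)<0$.

By Lemma \ref{one}, the only remaining case is that $\sigma\in\mathcal{E}$
occurs in two different segments $\Delta_i$ and $\Delta_j$, with $a_i,a_j$
entries before it and $b_i,b_j$ entries after it, where
\[
a_i\leq b_i<a_j\leq b_j.
\]
Then $\ord\mathcal{N}\geq2$. Generically $\delta(\Gamma_i,\Delta_i)$ and
$\delta(\Gamma_j,\Delta_j)$ have order one, and no other factor of
$\mathcal{D}$ vanishes. Indeed, by \eqref{dual} the vanishing of
$\delta(\Gamma,\Gamma')$ requires that the first entry of $\Gamma'$ occurs in
$\Gamma$ and that the last entry of $\Gamma$ occurs in $\Gamma'$. But neither
end of $\Delta_j$ or $\Delta_j^*$ occurs in $\Delta_i$ or $\Delta_i^*$. Hence
$d(\gamma)\leq0$.

Let $g\in W_0$ reverse and invert the first $2a_i+1$ entries of $\Delta_i$,
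and also the first $2a_j+1$ entries of $\Delta_j$. It is the product of the
reflections in the $e_u+e_v$ with $u,v$ placed symmetrically about one of the
two entries $\sigma$, and of the reflections in $e_u-e_v$ and $e_u+e_v$ with
$u,v$ the places of these two entries. All these coroots take the value $1$
at $\gamma$, so $g\gamma=\gamma$. The word of $\wb g$ arises from the top word
by replacing $\Gamma_i$ by
\[
(x_{i,\lambda_i}^{-1},\ldots,x_{i,2a_i+2}^{-1},x_{i,1},\ldots,x_{i,2a_i+1}),
\]
and similarly for $\Gamma_j$. By {\bf (W)} we get $\wb g\in X(\gamma)$. Thus
$\gamma$ is not separated.

\subsection{Sufficiency of the conditions}
We construct the function $F$ of Theorem \ref{sep}{\bf (iii)} from the
following polynomials.
\begin{lem}\label{block}
Let $\Gamma$ be a segment of length $\lambda\geq1$ and $\mathcal{L}$ a finite
list of segments, all with entries in $\cO^\times$. There is a polynomial
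$G\in\cO[y_1,\ldots,y_\lambda]$ with
$G(\Gamma)\doteq\prod_{\Gamma'\in\mathcal{L}}\delta(\Gamma,\Gamma')$ which
vanishes on every shuffle, of length $\lambda$, of a proper initial part of
$\Gamma$ with initial parts of the members of $\mathcal{L}$.
\end{lem}
\begin{proof}
Call a member of $\mathcal{L}$ long if its length is at least $\lambda$, and
short otherwise. Let $A(Z)=\prod(Z-x)$, the product being over the entries of
$\Gamma$ and of the short members. Let $Q(Z)\in\cO[y_1,\ldots,y_\lambda][Z]$
be the quotient in the division with remainder of $A(Z)$ by
$\prod_u(Z-y_u)$. With $x_\lambda$ the last entry of $\Gamma$, and $x_1'$ the
first entry of $\Gamma'$, put
\[
G:=Q(x_\lambda)\prod_{\Gamma'\textup{ long}}\ \prod_{u=1}^\lambda(y_u-x_1').
\]
If a shuffle involves a long member, then it contains the first entry of that
member, and the product vanishes. Otherwise the division is exact. As the
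letter $x_\lambda$ is not used, $Q(x_\lambda)=0$. The formula for $G(\Gamma)$
follows from \eqref{dual}.
\end{proof}

Assume now the conditions of Theorem \ref{classical}. Let $n_i$ be the number
of entries of $\Delta_i$ with value in $\mathcal{E}$. Then $n_i\in\{0,1\}$ by
Lemma \ref{one}, and $\ord\mathcal{N}=\sum_in_i$.

The positions which $\Gamma_i$ occupies in the top word form the $i$th
\emph{block}. Say that $w\in X(\gamma)$ \emph{deviates at} $i$ if the $i$th
block is the first one in which its word differs from the top word. By
{\bf (W)} every $w\in X(\gamma)$ deviates at some $i$. Its $i$th block is then
a shuffle of a proper initial part of $\Gamma_i$ with initial parts of members
of $\mathcal{L}_i$. It suffices to find Laurent polynomials $F_i$ over $\cO$
in the terms $y_1,\ldots,y_m$ of a word such that
\begin{enumerate}
\item[{\bf (a)}] $F_i$ vanishes on the words of all $w\in X(\gamma)$ that
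deviate at $i$,
\item[{\bf (b)}] $F_i$ has order at most $\ord\mathcal{D}_i-n_i$ on the top
word.
\end{enumerate}
For then $F=\prod_iF_i$ satisfies Theorem \ref{sep}{\bf (iii)}, by Lemma
\ref{cfun}.

If $n_i=0$, apply Lemma \ref{block} to $\Gamma_i$ and $\mathcal{L}_i$, in the
variables of the $i$th block. This completes the proof in types A and C.

Let $n_i=1$, and let $\sigma\in\mathcal{E}$ be the value occurring in
$\Delta_i$. Let $S$ be the set of $j\geq i$ such that $\Delta_j$ has an entry
of value $\sigma$. Call this entry $x_j^\circ$, and let it have $a_j$ entries
before it and $b_j$ after it. Let $\Delta_j^\flat$ consist of the first $a_j$
entries of $\Delta_j$. Apply Lemma \ref{block} to $\Gamma_i$ and the list
$\mathcal{L}_i$, with $\Delta_j$ replaced by $\Delta_j^\flat$ for all
$j\in S$. The resulting polynomial $G$ vanishes on the words in {\bf (a)} whose
$i$th block contains no uninverted letter $x_j^\circ$.

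For $j\in S$ put $h=\min(\lambda_i,\lambda_j)$. Condition {\bf (3)} gives
$a_j\leq b_i$ and $a_i\leq b_j$, hence $a_j<a_i+a_j+1\leq h$. We have
\[
\delta(\Gamma_i,\Delta_j)\doteq\prod_{u=1}^h(x_{i,u}x_{j,1}-1),\qquad
\delta(\Gamma_i,\Delta_j^\flat)\doteq\prod_{u=1}^{a_j}(x_{i,u}x_{j,1}-1).
\]
The factor with $u=a_i+a_j+1$ is $x_i^\circ x_j^\circ-1$, which vanishes at
$z=0$. So $G$ has order at most $\ord\mathcal{D}_i-\#S$ on the top word.

It remains to construct $G'$, of order $\#S-1$ on the top word, which
vanishes on the other words in {\bf (a)}. Then $F_i=GG'$ will do. The
construction uses the following parity property.
\begin{enumerate}
\item[{\bf (P)}] In the word of $w\in X(\gamma)$, the number of inverted
letters of value $\sigma$ has the same parity as in the top word.
\end{enumerate}
To see this, write $\wb^{\,-1}w$ as a product of reflections $s_\alpha$ with
$\gamma^{\alpha^\vee}=1$. Each of them permutes, up to signs, the $e_u$ with
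$y_u(\gamma)=\sigma$, and changes an even number of these signs. For
$\alpha^\vee=e_v$ in type B this holds because $y_v(\gamma)=1\neq\sigma$.

Put $\eta(y)=y-y^{-1}$, $\eta_j=-\eta(x_j^\circ)$ and
$E(Z)=\prod_{j\in S}(Z+\eta_j)$. By the choice of $\varrho$, each
$\eta_j$ and each $\eta_i+\eta_j$ has order one. Let $o$ be the unique
position in the $i$th block at which the top word has value $\sigma$, and $O$
the set of later positions at which it has value $\sigma$. Define
\[
G':=\frac{E(\eta(y_o))-E(0)}{\eta(y_o)}+
\sum_{O'\subseteq O,\ \#O'=\#S-1}\ \prod_{u\in O'}\eta(y_u).
\]
This is a Laurent polynomial. Consider the top word, or a word as in
{\bf (a)}. All these words have the same values. So the positions
$\{o\}\cup O$ carry the letters $x_j^\circ$ ($j\in S$), possibly inverted,
together with letters of $\Theta$, on which $\eta$ vanishes identically.
Suppose that position $o$ does not carry a letter of $\Theta$. Then
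$\eta(y_o)$ times the sum over $O'$ equals $\prod_{j\in S}\eta_j=E(0)$, the sign
being correct by {\bf (P)}. Hence on such a word
\[
G'=E(\eta(y_o))/\eta(y_o).
\]
If the $i$th block contains an uninverted $x_j^\circ$, then this letter stands
at $o$, so $\eta(y_o)=-\eta_j$ and $G'=0$. On the top word
$\eta(y_o)=\eta_i$, so $G'=2\prod_{j\in S\setminus\{i\}}(\eta_i+\eta_j)$, which
has order $\#S-1$. This completes the proof of Theorem \ref{classical}.\qed

\section{Solutions of quantum affine KZ equations}
The root system is again arbitrary. All $H(k)$-modules $M$ below are finite
dimensional.

\subsection{The equations}
We collect what we need from \cite{S}. Fix $q\in\C^\times$, together with a
root of $q$ that defines the points $q^\lambda\in T$ ($\lambda\in P^\vee$). The
group $W=W_0\ltimes\tau(P^\vee)$ acts on $T$, with $\tau(\lambda)t=q^\lambda t$.
For a root $a=rc+\alpha^\vee$ of the twisted affine root system $R$ put
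$t_q^a=q^rt^{\alpha^\vee}$. Let
$\mathbb{A}=\C_{\sigma,\nabla}^{k,q}[T]\#_qW$ be the smash product of $W$ with
the localization of $\C[T]$ at all $1-t_q^a$ and $k_a^{-1}-k_at_q^a$. The
letter $L$ denotes a left $\mathbb{A}$-module, such as the field
$\mathcal{M}(T)$ of meromorphic functions on $T$.

The group $W$ acts on $L\otimes M$ by $\nabla(w)=C_ww$. Here $C_w$ is the
$H(k)$-valued cocycle with
\begin{equation}\label{cocycle}
C_{s_j}(t)=\frac{T_j^{-1}-t_q^{a_j}T_j}{k_j^{-1}-k_jt_q^{a_j}}
\quad(0\leq j\leq n),\qquad C_\omega=T_\omega\quad(l(\omega)=0).
\end{equation}
The solution space of the quantum affine KZ equations is
\[
\Sol_L(M):=(L\otimes M)^{\tau(P^\vee)}.
\]
It is a left exact functor of $M$.

Cherednik's homomorphism $\pi=\pi^{k^{-1},q}:H(k^{-1})\rightarrow\mathbb{A}$
makes $L$ an $H(k^{-1})$-module. Let $J_k:H(k^{-1})\rightarrow H(k)$ be the
anti-isomorphism $T_w\mapsto T_w^{-1}$ ($w\in W$). It sends $f(Y^{-1})$ to
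$f(Y)$. We let $h\in H(k^{-1})$ act on the dual space $M^*$ by the transpose of
$J_k(h)$. By \cite[Prop.~3.10]{S}, $\psi\in L\otimes M$ is $W$-invariant if and
only if $\pi(h)\psi=J_k(h)\psi$ for all $h$. In other words,
\begin{equation}\label{hom}
(L\otimes M)^W=\textup{Hom}_{H(k^{-1})}(M^*,L).
\end{equation}

For $w\in W_0$ put $w_+=w$ and $w_-=\Pi w\Pi^{-1}$ in $\mathbb{A}$, where
\[
\Pi(t)=t^{\rho^\vee}\prod_{\alpha\in R_0^+}
(k_{\alpha^\vee}^{-1}-k_{\alpha^\vee}t^{-\alpha^\vee}),\qquad
\rho^\vee=\tfrac12\sum_{\alpha\in R_0^+}\alpha^\vee.
\]
By \cite[Lemma 4.1]{S}, $H_0(k^{-1})$ acts on a vector of an
$\mathbb{A}$-module through $\epsilon_\pm^{k^{-1}}$ if and only if the vector
is fixed by all $w_\pm$.

Let $\widehat{L}$ be the $\mathbb{A}$-module of functions
$W_0\rightarrow L$, on which $q$-difference operators act pointwise and
$w\in W_0$ acts by $(wf)(w')=w(f(w'w))$. By \cite[Cor.~5.13, Lemma 5.15]{S},
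evaluation at $e\in W_0$ gives bijections
\begin{equation}\label{spin}
(\widehat{L}\otimes M)^W\overset{\sim}{\longrightarrow}\Sol_L(M),\qquad
\{f\in\widehat{L}\mid w_\pm f=f\ \ \forall\,w\in W_0\}
\overset{\sim}{\longrightarrow}L.
\end{equation}
The inverse of the second map is $\phi\mapsto\widehat{\phi}$, with
$\widehat{\phi}(w)=w_\pm^{-1}\phi$.

\subsection{Existence of solutions}
Let $\mathbb{F}=\mathcal{M}(T)^{\tau(P^\vee)}$. Part {\bf (ii)} of the next
lemma is known, see \cite{Et} and \cite[Rem.~5.23]{S}. Since we need it for
modules that are not generic, we include the proof by vector bundles, a method
going back to Praagman \cite{Pr}.
\begin{lem}\label{exist}
{\bf (i)} If $M\neq0$ then $\Sol_L(M)\neq0$ for some $L$.\\
{\bf (ii)} If $|q|\neq1$ then
$\dim_{\mathbb{F}}\Sol_{\mathcal{M}(T)}(M)=\dim_\C M$.
\end{lem}
\begin{proof}
{\bf (i)} By \cite[\S 3.1]{S}, $\C(T)\#_qW\simeq\C(T)\otimes H(k^{-1})$ as right
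$H(k^{-1})$-modules. So $M^*$ embeds in
$L=(\C(T)\#_qW)\otimes_{H(k^{-1})}M^*$. Now use \eqref{hom}.

{\bf (ii)} The equations read
$C_{\tau(\lambda)}(t)\psi(q^{-\lambda}t)=\psi(t)$. Let
\[
U=\{t\in T\mid|t^{\alpha^\vee}|<\min(|k_{\alpha^\vee}|^2,
|k_{\alpha^\vee}|^{-2})\quad\forall\,\alpha\in R_0^+\}.
\]
By \eqref{cocycle}, $C_{\tau(\lambda)}$ is regular and invertible at $t$
unless $t_q^a\in\{k_a^2,k_a^{-2}\}$ for some
$a=rc+\alpha^\vee\in R^+\cap\tau(\lambda)R^-$. For such $a$ we have
$0\leq r\leq-\langle\lambda,\alpha^\vee\rangle$, so $|t_q^a|$ lies between
$|t^{\alpha^\vee}|$ and $|(q^{-\lambda}t)^{\alpha^\vee}|$. Hence
$C_{\tau(\lambda)}(t)$ is regular and invertible whenever $t$ and
$q^{-\lambda}t$ both lie in $U$.

The set $U$ surjects onto $T/q^{P^\vee}$, and the cocycle descends $U\times M$
to a holomorphic vector bundle of rank $\dim M$ on this quotient. Its
meromorphic sections are the meromorphic solutions on $U$, which the equations
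extend uniquely to $T$. The quotient is isogenous to a product of elliptic
curves, hence projective. By Serre's comparison theorem \cite{Se} the bundle
is algebraic. So its meromorphic sections form a space of dimension $\dim M$
over $\mathbb{F}$.
\end{proof}

\section{Cherednik-Matsuo type correspondences}
In this section we combine the preceding results. For a module $M$ with an
(anti)spherical functional $\ell$, the Cherednik-Matsuo map is
\[
\xi:=\textup{id}\otimes\ell:\Sol_L(M)\rightarrow L.
\]
For $M=M^I(\gamma)$ it is the map $\xi_{L,\gamma}^{k,q,\pm,I}$ of
\cite[Def.~5.2]{S}.

\subsection{Systems of scalar $q$-difference equations}
For $f\in\C[T]$ write $\pi(f(Y^{-1}))=\sum_{w\in W_0}D_{f,w}w_\pm$ with
$q$-difference operators $D_{f,w}$, and put $D_f:=\sum_wD_{f,w}$.
\begin{defi}
For an ideal $\cJ\subseteq\C[T]$ let
\[
\SpM_L[\cJ]:=\{\phi\in L\mid w_\pm D_fw_\pm^{-1}\phi=0\quad
\forall\,f\in\cJ,\ \forall\,w\in W_0\}.
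\]
\end{defi}
The $w_\pm D_fw_\pm^{-1}$ are $q$-difference operators; they involve no
reflections. Since $\widehat{\phi}$ is fixed by the $w_\pm$, we have
\begin{equation}\label{Df}
\bigl(\pi(f(Y^{-1}))\widehat{\phi}\bigr)(w)=D_fw_\pm^{-1}\phi.
\end{equation}
So it is enough to impose the equations for generators of $\cJ$.

Let $\cJ_\gamma$ be the ideal generated by the $f-f(\gamma)$ with
$f\in\C[T]^{W_0}$. It has codimension $\#W_0$. For invariant $f$ the $D_f$ are
the Cherednik-Macdonald operators, or their antisymmetric counterparts, and
they commute with the $w_\pm$ by \cite[Prop.~5.5]{S}. Thus
\[
\SpM_L[\cJ_\gamma]=\{\phi\in L\mid D_f\phi=f(\gamma)\phi\quad
\forall\,f\in\C[T]^{W_0}\}
\]
is the solution space $\SpM_L^{k,q,\pm}(W_0\gamma^{-1})$ of the spectral
problem in \cite[Def.~5.7]{S}.

\begin{prop}\label{general}
Let $\ell$ be an (anti)spherical functional on $M$ with radical $K$, and let
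$\cJ=\{f\in\C[T]\mid f(Y)M\subseteq K\}$. For every $L$, the map
$\textup{id}\otimes\ell$ is a bijection
$\Sol_L(M/K)\rightarrow\SpM_L[\cJ]$. In particular the sequence
\[
0\longrightarrow\Sol_L(K)\longrightarrow\Sol_L(M)
\overset{\xi}{\longrightarrow}\SpM_L[\cJ]
\]
is exact.
\end{prop}
\begin{proof}
By left exactness we may assume that $K=0$. Then
$f\mapsto f(Y^{-1})\ell=\ell\circ f(Y)$ maps $\C[T]$ onto $M^*$, with kernel
$\cJ$. Moreover $H_0(k^{-1})$ acts on $\ell$ through $\epsilon_\pm^{k^{-1}}$.
By the tensor decomposition of $H(k^{-1})$, the annihilator of $\ell$ is the
left ideal generated by the $T_i-\epsilon_\pm^{k^{-1}}(T_i)$
($1\leq i\leq n$) and the $f(Y^{-1})$ ($f\in\cJ$).

Now apply \eqref{hom} to $\widehat{L}$. It shows that $\textup{id}\otimes\ell$
maps $(\widehat{L}\otimes M)^W$ bijectively onto the space of vectors in
$\widehat{L}$ which are fixed by the $w_\pm$ and killed by the
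$\pi(f(Y^{-1}))$ ($f\in\cJ$). Evaluate at $e$ and use \eqref{spin} and
\eqref{Df}.
\end{proof}

\subsection{The correspondences}
For $\gamma\in T_I$ let $\cJ_\gamma^I$ be the ideal of all $f\in\C[T]$ for which
$f(Y)$ annihilates $M^I(\gamma)$. It contains $\cJ_\gamma$, so
$\SpM_L[\cJ_\gamma^I]\subseteq\SpM_L[\cJ_\gamma]$. In the situation of Lemma
\ref{eigen} it is the ideal of the finite set $W_0^I\gamma$.

\begin{thm}\label{main}
Let $R_0$, $I$, $k$ and $q$ be arbitrary, and let $\gamma\in T_I$.\\
{\bf (a)} The following statements about the Cherednik-Matsuo map $\xi$ on
$\Sol_L(M^I(\gamma))$ are equivalent.
\begin{enumerate}
\item[{\bf (i)}] $\gamma$ is separated (Definition \ref{sepdef}).
\item[{\bf (ii)}] $\xi$ is a bijection onto $\SpM_L[\cJ_\gamma^I]$ for
every $L$.
\item[{\bf (iii)}] $\xi$ is injective for every $L$.
\end{enumerate}
If $|q|\neq1$, they are also equivalent to the injectivity of $\xi$ for
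$L=\mathcal{M}(T)$.\\
{\bf (b)} These statements hold if
$\gamma^{\alpha^\vee}\neq k_{\alpha^\vee}^{\pm2}$ for all $\alpha\in\Sigma_I$.
For $R_0$ of classical type they hold if and only if $\gamma$ satisfies the
conditions of Theorem \ref{classical}.\\
{\bf (c)} The map
\[
\xi:\Sol_L(M^\emptyset(\gamma))\longrightarrow
\SpM_L^{k,q,\pm}(W_0\gamma^{-1})
\]
is a bijection for every $L$ if and only if
$\gamma^{\alpha^\vee}\neq k_{\alpha^\vee}^{\pm2}$ for all $\alpha\in R_0^+$.
\end{thm}
\begin{proof}
{\bf (a)} If $\gamma$ is separated then $K^I(\gamma)=0$ by Theorem \ref{sep},
and Proposition \ref{general} gives {\bf (ii)}. Clearly {\bf (ii)} implies
{\bf (iii)}. If $\gamma$ is not separated then $K^I(\gamma)\neq0$. By Lemma
\ref{exist} the kernel $\Sol_L(K^I(\gamma))$ of $\xi$ is then nonzero for some
$L$, and for $L=\mathcal{M}(T)$ if $|q|\neq1$.\\
{\bf (b)} This is Corollary \ref{suff}{\bf (i)} and Theorem
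\ref{classical}.\\
{\bf (c)} By Corollary \ref{suff} the condition says that $\gamma$ is separated.
In that case $\C[T]/\cJ_\gamma^\emptyset\simeq M^\emptyset(\gamma)^*$ has
dimension $\#W_0$, so $\cJ_\gamma^\emptyset=\cJ_\gamma$. Now apply {\bf (a)}.
\end{proof}

\begin{rema}
The map $\xi$ intertwines $\nabla(w)$ and $w_\pm$ for $w\in W_0$, see
\cite[\S 5.2]{S}. The bijections above therefore restrict to bijections
between the subspaces of $W_0$-invariants.
\end{rema}

\subsection{An application}
At the exceptional spectral points the spectral problem is still equivalent to
quantum affine KZ equations, but for a different module. In the differential
case modules of this kind were used in \cite[Chpt.~1]{C} and \cite{FV}. For
generic $\gamma$ the dimension formula below is known, see
\cite[\S 1]{Sc}.
\begin{cor}\label{rank}
{\bf (i)} For every $\gamma\in T$ there is an $H(k)$-module $N(\gamma)$ of
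dimension $\#W_0$, with an (anti)spherical functional, such that
\[
\xi:\Sol_L(N(\gamma))\overset{\sim}{\longrightarrow}
\SpM_L^{k,q,\pm}(W_0\gamma^{-1})\qquad\hbox{for every }L.
\]
{\bf (ii)} Let $|q|\neq1$. For all $k$ and all $\gamma\in T$,
\[
\dim_{\mathbb{F}}\SpM_{\mathcal{M}(T)}^{k,q,\pm}(W_0\gamma^{-1})=\#W_0.
\]
If $\gamma^{\alpha^\vee}=k_{\alpha^\vee}^{\pm2}$ for some $\alpha\in R_0^+$, then
the map in Theorem \ref{main}{\bf (c)} is neither injective nor surjective
for $L=\mathcal{M}(T)$.
\end{cor}
\begin{proof}
{\bf (i)} Induce $\epsilon_\pm^{k^{-1}}$ from $H_0(k^{-1})$ to $H(k^{-1})$, and
divide by the images of the central elements $f(Y^{-1})-f(\gamma)$
($f\in\C[T]^{W_0}$). Let $\ell$ be the canonical generator of the quotient. The
map $f\mapsto f(Y^{-1})\ell$ identifies the quotient with $\C[T]/\cJ_\gamma$.
Write the quotient as $N(\gamma)^*$. Then $\ell$ is an (anti)spherical
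functional on $N(\gamma)$ with zero radical, and Proposition \ref{general}
applies with $\cJ=\cJ_\gamma$.\\
{\bf (ii)} The dimension follows from {\bf (i)} and Lemma
\ref{exist}{\bf (ii)}. The map in Theorem \ref{main}{\bf (c)} is thus an
$\mathbb{F}$-linear map between spaces of the same finite dimension. It is not
injective by Theorem \ref{main}{\bf (a)} and Corollary \ref{suff}{\bf (ii)}.
\end{proof}

\end{document}
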